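\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\w}{\omega}

\begin{document}

\title{Regular and Butson Hadamard matrices of order 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complex Hadamard matrices of order 7 are classified under the assumption that the scalar products of their rows split into rotated vanishing sums of roots of unity. Every such matrix is equivalent to the Fourier matrix, to a member of Petrescu's one-parameter family, or to the complex conjugate of such a member. This proves the conjectured classification of the regular matrices of order 7. It also determines the Butson matrices $BH(7,q)$ for all $q$. The proof rests on the Hadamard submatrices of order 2, and needs no computer.
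\end{abstract}
\maketitle

\section{Introduction}

Complex Hadamard matrices (see \cite{TZ,Book} for surveys) have been classified up to order 5 by Haagerup \cite{Haagerup}, and recently in order 6 by C\'ardenes Wuttig and Tindall \cite{CWT}. Order 7 is open, even for two classes of an arithmetic nature. One consists of the Butson matrices, whose entries are roots of unity. The other consists of the regular matrices, in which the scalar product of any two rows is a sum of rotated regular polygons.

Regular matrices were introduced by Banica, Bichon and Schlenker, who classified them in order 6 \cite{BBS}. It was conjectured in \cite{Reg}, and again in \cite{BOP}, that the only regular matrices of order 7 are the Fourier matrix and those of Petrescu \cite{Petrescu}. The regular $3\times7$ partial matrices were classified in \cite{Reg}, where the case of four rows was left open. The Butson matrices of order 7 have been enumerated by computer over the $q$th roots of unity for $q\le17$ \cite{LOS}. For general $q$ it was not known whether they are regular, as is conjectured for all orders \cite{Book}.

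A way to approach these questions is suggested by Karlsson's work on order 6 \cite{Karlsson}. Four unimodular numbers with sum zero form two opposite pairs, and each such pair in a scalar product marks a $2\times2$ Hadamard submatrix. Karlsson combined this fact with the linear relations that orthogonality imposes on the other rows, and found that one such submatrix forces a block structure on the whole matrix.

Here the same strategy is carried over to order 7. The typical scalar product now consists of two opposite pairs and an equilateral triangle. Cubing the entries collapses the triangle to a point and preserves the pairs. The pairs then force the cubed matrix into a form with diagonal blocks of order at most 2, from which the original matrix can be recovered. The outcome is a proof of the conjecture of \cite{Reg}, and a complete list of the Butson matrices of order 7.

\section{Preliminaries}

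Let $\T$ be the unit circle, $\mu_q$ the group of $q$th roots of unity, and $\w=e^{2\pi\I/3}$. The matrix with all entries 1 is $J$, the entrywise product is $\circ$, and $\w^{E}$ has the entries $\w^{E_{ja}}$.

\begin{defn}
An $n\times n$ matrix $H$ with entries in $\T$ is Hadamard if $HH^\dagger=nI$. It is a Butson matrix, of class $BH(n,q)$, if its entries lie in $\mu_q$. Two Hadamard matrices are equivalent if one is obtained from the other by permuting rows and columns and multiplying them by elements of $\T$.
\end{defn}

The \emph{quotient} of the rows $H_j$ and $H_k$ is the list of the numbers $H_{ja}/H_{ka}$. Its sum is zero. For a prime $p$, a \emph{$p$-cycle} is a coset $z\mu_p$ with $z\in\T$. The 2-cycles and 3-cycles will be called \emph{pairs} and \emph{triples}. Thus a pair in a quotient is the same thing as a Hadamard submatrix of order 2.

\begin{defn}
A Hadamard matrix is \emph{regular} if every quotient of two rows splits into cycles. It is \emph{weakly regular} if every such quotient splits into parts, each of which is a vanishing sum of roots of unity multiplied by an element of $\T$.
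\end{defn}

Regular matrices and Butson matrices are both weakly regular. Up to rotation, the minimal vanishing sums of at most seven roots of unity are the cycles, and the sums obtained from a 5-cycle by replacing one or two of its terms $z$ by the two terms $-\w z,-\w^2z$ \cite{Mann}, \cite[Section 3]{PR}. In a weakly regular matrix of order 7, each quotient therefore has one of four types:
\begin{itemize}
\item[] type $(7)$, a 7-cycle;
\item[] type $(5,2)$, a 5-cycle and a pair;
\item[] type $(3,2,2)$, a triple and two pairs;
\item[] type $(5{:}3)$, a 5-cycle with two terms replaced as above.
\end{itemize}

The Fourier matrix $F_7$ has all its quotients of type $(7)$. Petrescu's family will be written in the symmetric form
\begin{equation}\label{eq:P}
P(v)=\begin{pmatrix}
-v& v&\w^2&\w&1&\w^2&\w\\
v&-v&\w&\w^2&1&\w^2&\w\\
\w^2&\w&-\bar v&\bar v&1&\w&\w^2\\
\w&\w^2&\bar v&-\bar v&1&\w&\w^2\\
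1&1&1&1&-\w^2&\w&\w\\
\w^2&\w^2&\w&\w&\w&-\w^2&\w\\
\w&\w&\w^2&\w^2&\w&\w&-\w^2
\end{pmatrix},\qquad v\in\T .
\end{equation}
By inspection, all its quotients have type $(3,2,2)$.

\section{Weakly regular Hadamard matrices}

The main result is the following.

\begin{thm}\label{thm:main}
A weakly regular Hadamard matrix of order 7 is equivalent to $F_7$, to some $P(v)$, or to some $\overline{P(v)}$.
\end{thm}

The conjugate family amounts to the other choice of the primitive cube root in \eqref{eq:P}. It cannot be omitted (Corollary \ref{cor:count}), so the conjecture of \cite{Reg} must be read as allowing both choices.

Two lemmas, each needed twice, come first.

\begin{lem}\label{lem:sums}
Let $R$ be a commutative ring with an involution and without additive torsion. Let $M$ be a $7\times7$ matrix over $R$ whose entries satisfy $m\bar m=1$, and suppose that $MM^\dagger=(7-\beta)I+\beta J$ for an integer $0<\beta<7$. Put $s=7+6\beta$. Then the column sums $c_a$ satisfy
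\[
c_a\bar c_a=s,\qquad \beta\,\bar c_ac_b\in sR,\qquad \sum_aM_{ja}\bar c_a=s .
\]
\end{lem}

\begin{proof}
Over $R\otimes\mathbb{Q}$ the inverse of $M$ is $M^\dagger(I-\beta J/s)/(7-\beta)$. Hence
\[
(M^\dagger M)_{ab}=(7-\beta)\delta_{ab}+\beta\,\bar c_ac_b/s ,
\]
which gives the first two claims. The third is the $j$th row sum of $MM^\dagger$.
\end{proof}

\begin{lem}\label{lem:fano}
Let $(p,\kappa)$ be $(3,0)$ or $(5,-1)$. Let $E$ be a matrix over $\F_p$ with rows indexed by the lines, and columns by the points, of the Fano plane. For distinct lines $\ell,\ell'$, let $x$ be their common point and $\ell''$ the third line through $x$. Put $d=E_\ell-E_{\ell'}$, and
\[
S(m)=\sum_{y\in m\setminus x}\bigl(d(y)-d(x)\bigr)\qquad(m=\ell,\ell',\ell'').
\]
If always $S(\ell)=S(\ell')$ and $S(\ell'')=\kappa S(\ell)$, then every $d$ is constant.
\end{lem}

\begin{proof}
Let $\ell_1,\ell_2,\ell_3$ be concurrent. Write $\sigma_3$ for the common value $S(\ell_1)=S(\ell_2)$ belonging to $E_{\ell_1}-E_{\ell_2}$, and define $\sigma_1,\sigma_2$ cyclically. The three differences add up to zero, so $\kappa\sigma_1+\sigma_2+\sigma_3=0$, and cyclically. The determinant $(\kappa+2)(\kappa-1)^2$ of this system is nonzero in $\F_p$. All the sums $S$ therefore vanish, and in particular $\sum_yd(y)=7d(x)$.

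Add constants to the rows so that each has sum zero. Then always $d(x)=0$. After constants are added to the columns, $E_\ell$ vanishes on $\ell$ for every $\ell$. If $y,z\notin\ell$ are distinct, the relation $S(m)=0$ for $\ell$ and the line $m$ through $y,z$ reads $E_\ell(y)+E_\ell(z)=0$. There are four points off $\ell$, so $E=0$.
\end{proof}

The first step is to remove two of the four types, and to separate the other two.

\begin{prop}\label{pro:types}
In a weakly regular Hadamard matrix of order 7, either all quotients have type $(7)$, or all have type $(3,2,2)$.
\end{prop}

\begin{proof}
The group of all roots of unity is divisible, so there is a homomorphism from $\T$ onto it that fixes it pointwise. Applied to the entries of $H$, this homomorphism preserves the types. Hence $H$ may be assumed to be a Butson matrix, and then the quotients of its columns also have the four types. For a prime $p$, let $H^{(p)}$ be obtained by replacing each entry by its component of order prime to $p$.

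Consider first $G=H^{(7)}$. Two rows of $G$ are proportional if they have type $(7)$ in $H$, and are orthogonal otherwise. The same holds for the columns. Let the row $u$ belong to a proportionality class of size $n$, and the column $a$ to one of size $m$. The $a$th entry of $uG^\dagger G$ equals both $7nu_a$ and $7mu_a$. All classes thus have the same size, which is 1 or 7. If it is 7, all quotients have type $(7)$. Assume from now on that it is 1, so that type $(7)$ does not occur.

Let now $G=H^{(5)}$. Two rows of type $(3,2,2)$ are orthogonal in $G$. Two rows of type $(5,2)$ or $(5{:}3)$ will be called linked. Their quotient in $G$ is a root of unity times a rearrangement of
\begin{equation}\label{eq:patterns}
(1,1,1,1,1,y,-y)\quad\text{or}\quad(1,1,1,-\w,-\w,-\w^2,-\w^2),
\end{equation}
respectively, and both lists have sum 5.

Three rows with exactly two links would have Gram determinant $343-350<0$. Linkage therefore divides the rows into classes. Three rows in one class have Gram determinant $-182+250\,\mathrm{Re}\,\theta$, where $125\,\theta$ is the cyclic product of their scalar products. This is nonnegative for all Galois conjugates of the root of unity $\theta$. Every root of unity other than 1 has a conjugate with real part at most $1/2$, so $\theta=1$. The columns behave in the same way. After rescaling,
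\[
GG^\dagger=2I+5K,\qquad G^\dagger G=2I+5K',
\]
where $K$ and $K'$ are direct sums of blocks $J$, one for each class.

It follows that $KG=GK'$. In the submatrix cut out by a row class and a column class, all row sums and column sums thus have one common value. This value is zero unless the two classes have the same size. The sum of the rows in a class of size $n$ has squared norm $n(2+5n)$, and its entries have modulus at most $n$. More than five columns must therefore lie in classes of size $n$. Consequently all row classes have the same size. If it is 1, all quotients have type $(3,2,2)$. It remains to exclude the possibility
\[
GG^\dagger=2I+5J .
\]

\emph{Case 1. Some quotient has type $(5,2)$.}

Arrange that $G_1=(1,\dots,1)$ and $G_2=(1,1,1,1,1,y,-y)$. Any other row $u$ has scalar product 5 with both. Subtraction gives the linear relation
\[
(1-\bar y)u_6+(1+\bar y)u_7=0 .
\]
Thus $y=\pm\I$, say $y=\I$, and $u_7=-\I u_6$. By \eqref{eq:patterns}, the quotients of $u$ with $G_1$ and $G_2$ must also have type $(5,2)$. The same argument then shows that $u$ is a rearrangement of $G_2$. Hence, for some column $c\le5$,
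\begin{equation}\label{eq:tworows}
(u_c,u_6,u_7)=(\I,1,-\I)\quad\text{or}\quad(-\I,\I,1),
\end{equation}
and the other entries of $u$ are 1.

The three quotients of these rows in $H$, taken cyclically, have their pairs in the columns $\{6,7\}$, $\{c,7\}$ and $\{c,6\}$. Write their components of 5-power order additively as $D,D',D''$, in this order. Then $D+D'+D''=0$, and
\[
D(6)=D(7),\qquad D'(c)=D'(7),\qquad D''(c)=D''(6).
\]
Normalize all three to vanish at one of the other four columns. Each then sums to zero over its 5-cycle, which gives $D(c)+D'(6)+D''(7)=0$. Adding the relations $D+D'+D''=0$ at 6 and 7, and subtracting the one at $c$, now gives $2D(6)=2D(c)$. So $D(c)=D(6)$.

Since $D$ is injective on the first five columns, $c$ is the same for all five rows $u$. These rows are distinct, whereas \eqref{eq:tworows} allows only two.

\emph{Case 2. All quotients have type $(5{:}3)$.}

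With its first row normalized to $(1,\dots,1)$, $G$ has entries in $\mu_6$. By Lemma \ref{lem:sums} for $\mathbb{Z}[\w]$, the column sums have norm 37. After the columns are multiplied by units, each sum is $4+3\lambda$ with $\lambda=-\w$ or $-\w^2$. The divisibility in the lemma shows that $\lambda$ is the same for all columns, and the last relation shows that the row sums are also $4+3\lambda$.

Seven elements of $\mu_6$ with this sum consist of four 1's and three $\lambda$'s. Two rows have scalar product 5 only if they share exactly one $\lambda$. The positions of $\lambda$ therefore form the lines of a Fano plane.

The components of 5-power order of $H$, once dephased, lie in $\mu_5$. Let $E$ be their matrix of exponents. By the definition of type $(5{:}3)$, $d=E_\ell-E_{\ell'}$ takes the same two values on $\ell\setminus x$ as on $\ell'\setminus x$, and the other three values of $\F_5$ on $\ell''$. This contradicts Lemma \ref{lem:fano} with $p=5$.
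\end{proof}

The next fact is known \cite{HKM}, but a short proof is available.

\begin{prop}\label{pro:fourier}
If all quotients have type $(7)$, then $H$ is equivalent to $F_7$.
\end{prop}

\begin{proof}
With its first row and column normalized to 1, $H$ has entries in $\mu_7$. Let $E$ be the matrix of exponents. The difference of any two rows of $E$ is a permutation of $\F_7$, so its sum and its sum of squares vanish. The rows of $E$ and the vector $(1,\dots,1)$ therefore span a totally isotropic subspace of $\F_7^7$, of dimension at most 3. Since the first column of $E$ is zero, $E$ has rank at most 2.

Suppose that the rank is 2. Then $E_{ja}=p_j\cdot q_a$, where the $p_j$, and likewise the $q_a$, are seven distinct noncollinear points of $\F_7^2$. By the theorem of R\'edei and Megyesi, $p$ noncollinear points of $\F_p^2$ determine at least $(p+3)/2$ directions \cite{LS}. Each of the two sets thus determines at least five of the eight directions. Hence $(p_j-p_k)\cdot(q_a-q_b)=0$ for some $j\ne k$ and $a\ne b$, which is impossible. So $E$ has rank 1, and $H$ is equivalent to $F_7$.
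\end{proof}

From now on all quotients have type $(3,2,2)$. For each two rows, one splitting into a triple and two pairs is fixed.

\begin{prop}\label{pro:centres}
The rows of $H$ can be rescaled so that every triple equals $\mu_3$.
\end{prop}

\begin{proof}
Let $x_{jk}$ be the common cube of the members of the triple in $H_j/H_k$. It suffices to show that
\[
t_{jkl}=(x_{jk}x_{kl}x_{lj})^{-1}
\]
equals 1 for any three rows. Suppose that $t=t_{jkl}\ne1$.

Let $\varphi,\psi,\chi$ be the quotients $H_j/H_k$, $H_k/H_l$, $H_l/H_j$, each divided by a member of its triple, and let $f,g,h$ be their cubes. Then $fgh=t$ in every column. The function $f$ equals 1 on a set $T_f$ of three columns, and takes opposite values on each of its two pairs. The same is true of $g$ and $h$. No column lies in all of $T_f,T_g,T_h$, and at least two columns lie in two of them.

\emph{Case 1. Two of the sets, say $T_f$ and $T_g$, share two columns $e_1,e_2$.}

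Here $h=t$ at $e_1$ and $e_2$, and $h=-t$ at their partners in the pairs of $h$. There is thus no third shared column. Write $T_f=\{e_1,e_2,p\}$ and $T_g=\{e_1,e_2,q\}$, and call the other columns $o_1,o_2,o_3$. On the five columns $p,q,o_1,o_2,o_3$, the product $c=fg$ equals $-1$ at the two partners and $t$ on $T_h$. Let the pairs of $f$ be $\{q,o_1\}$ and $\{o_2,o_3\}$.

If the pairs of $g$ are $\{p,o_1\}$ and $\{o_2,o_3\}$, then $c(o_2)=c(o_3)$ and $c(o_1)=c(p)c(q)$. The three values in the last relation are $t,t,t$ or $t,-1,-1$ in some order. Each possibility gives $t=1$.

Otherwise the pairs of $g$ may be taken as $\{p,o_2\}$ and $\{o_1,o_3\}$. Then
\[
c(o_1)c(o_2)=c(p)c(q)c(o_3).
\]
This gives $t=1$ unless $o_1,o_2$ are the partners of $e_1,e_2$, so that $T_h=\{p,q,o_3\}$. In that event, use that $\varphi\psi\chi$ is a constant with cube $t$, and that each normalized triple has product 1. The pairs of $\varphi$ and $\psi$, and then those of $\chi$, give
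\begin{align*}
t=\prod_{T_h}\varphi\psi&=\varphi(p)\psi(q)\,(\varphi\psi)(o_1)\,(\varphi\psi)(o_2)\\
&=\varphi(p)\psi(q)\,(\varphi\psi)(e_1)\,(\varphi\psi)(e_2)=\prod_{T_f}\varphi\,\prod_{T_g}\psi=1 .
\end{align*}

\emph{Case 2. Two of the sets, say $T_f$ and $T_g$, are disjoint, and $T_h$ meets each of them once.}

Let $r\in T_h$ be the seventh column. The sum of $g$ over $T_f\cup\{r\}$ vanishes, and so does that of $f$ over $T_g\cup\{r\}$. Now $g=t\bar h$ on $T_f$, $f=t\bar h$ on $T_g$, and $\sum_{a\ne r}\bar h(a)=2$. Adding the two sums gives $f(r)+g(r)=-2t$. Hence $f(r)=g(r)=-t$, and $t=f(r)g(r)=t^2$, a contradiction.

\emph{Case 3. Any two of the sets share exactly one column.}

Let $p_f$ be the column that lies in $T_f$ only, and $q_f$ the column in $T_g\cap T_h$. Define $p_g,p_h,q_g,q_h$ likewise, and let $o$ be the seventh column. Put $\alpha=f(p_g)$, $\beta=g(p_h)$ and $\gamma=h(p_f)$. On $q_f,p_g,p_h$ the values of $f$ are $t,\alpha,t/\beta$. According to whether or not $q_f$ is paired with $o$, one of the following holds:
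\begin{itemize}
\item[(i)] $f(o)=-t$ and $\alpha\beta=-t$;
\item[(ii)] $f(o)=\alpha/\beta$, and $\alpha=-t$ or $\beta=-1$.
\end{itemize}
The alternatives for $g$ and $h$ follow by permuting $\alpha,\beta,\gamma$ cyclically. They are to be inserted in $f(o)g(o)h(o)=t$.

If (i) never holds, then $t=1$. If it holds for $f$ only, then $\alpha=-\beta$ and $\beta^2=t$. Either of $\beta=-t$ and $\alpha=-1$ now gives $t=1$, and otherwise $\gamma=-1=-t$. If (i) holds for $f$ and $g$ only, then $\alpha=\gamma$, so $h(o)=1$ and $t^2=t$.

Hence (i) holds for all three. Then $t^2=-1$, $\alpha=\beta=\gamma$ and $\alpha^2=-t$, and the values are
\begin{equation}\label{eq:exceptional}
\begin{array}{c|ccc|cccc}
 &p_f&q_g&q_h&q_f&o&p_g&p_h\\ \hline
f&1&1&1&t&-t&\alpha&-\alpha\\
g&-\alpha&t&1&1&-t&1&\alpha
\end{array}
\end{equation}

Thus \eqref{eq:exceptional} is the only configuration with $t_{jkl}\ne1$. Fix $j$ and $k$, and hence $f$. Since $\alpha$ has order 8, $f$ determines $\alpha$ up to sign, and $f$ and $\alpha$ determine $g$ outside $T_f$.

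Suppose that two rows $l,l'$ give the same $\alpha$. Then $g/g'$ equals 1 in four columns. It is also proportional to the cube of a quotient, so its values have the form $x,x,x,\pm y,\pm z$. This forces $x=1$, and one value must be $-1$. But no ratio of two of the numbers $-\alpha,t,1$ equals $-1$. Consequently, for given $j,k$ there are at most two rows $l$ with $t_{jkl}\ne1$.

Finally, let $t_{123}\ne1$. For each of the four other rows $l$,
\[
t_{123}=t_{12l}\,t_{23l}\,t_{31l},
\]
so one of the three factors differs from 1. Each factor can do so for at most one of these rows. This contradiction completes the proof.
\end{proof}

The block structure can now be extracted.

\begin{prop}\label{pro:blocks}
$H$ is equivalent to a matrix $N\circ\w^E$ in which every triple equals $\mu_3$. Here $E$ is a matrix over $\F_3$, and $N$ has all entries 1 outside a sequence of diagonal blocks, each of the form
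\begin{equation}\label{eq:blocks}
(-1)\qquad\text{or}\qquad\begin{pmatrix}-v&v\\ v&-v\end{pmatrix},\quad v^6\ne1 .
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda$ be the integral group ring of $\T$ modulo the relations $[-z]=-[z]$, with the involution $[z]\mapsto[\bar z]$. Representatives of $\T/\{\pm1\}$ form a basis of $\Lambda$. Let $M$ be the matrix over $\Lambda$ with entries $[H_{ja}^3]$. The pairs cancel in $\Lambda$, so Proposition \ref{pro:centres} gives
\[
MM^\dagger=4I+3J .
\]

By Lemma \ref{lem:sums}, each column sum satisfies $c\bar c=25$. Its coefficients thus have squares adding up to 25, and absolute values adding up to at most 7. So $c=5[z]$ or $c=4[z]+3[z']$, and in the second case $c\bar c=25$ requires $z'=\pm\I z$. After the columns are rescaled, each sum is one of $5$ and $4\pm3[\I]$. The divisibility in the lemma makes them all equal, and the row sums then have the same value.

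Suppose that this value is $4+3[\iota]$, with $\iota=\pm\I$. Every row and column of $M$ then has four entries 1 and three entries $\iota$, and any two rows share exactly one $\iota$. Thus $H=N\circ\w^E$, where $N$ equals $\bar\iota$ on the incidences of a Fano plane and 1 elsewhere. In the quotient of the rows $\ell$ and $\ell'$, the triple occupies $\ell''$. Each pair joins a point of $\ell\setminus x$ to a point of $\ell'\setminus x$ at which $E_\ell-E_{\ell'}$ has the same value. This contradicts Lemma \ref{lem:fano} with $p=3$.

The common sum is therefore 5, and every row and column of $M$ consists of five 1's and two opposite entries. An entry $-1$ is the only entry different from 1 in its row and in its column. Next let row $j$ have entries $w$ and $-w$, with $w\neq\pm1$, in the columns $a$ and $b$. Column $a$ has the entry $-w$ in some row $k$, and row $k$ has the entry $w$ in some column $c$. If $c\ne b$, the scalar product of the two rows is $3-[w]+[\bar w]\ne3$. Hence $c=b$, and the four entries form a block of order 2. Permuting the rows and columns, and taking cube roots, gives the stated form.
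\end{proof}

The blocks in \eqref{eq:blocks}, and their indices, will be called \emph{single} and \emph{double}. When all blocks are single, $N=J-2I$.

\begin{prop}\label{pro:ternary}
Let $(J-2I)\circ\w^E$ be Hadamard. After constants are added to its rows and columns, $E$ is symmetric, has zero diagonal, and has a zero off the diagonal. Let $E_{12}=0$ be any such zero. Then the other five indices can be labelled $3$, $4$ and $\langle m\rangle$, $m\in\F_3$, so that for some $e=\pm1$
\begin{equation}\label{eq:E}
\begin{gathered}
E_{34}=0,\qquad E_{13}=E_{24}=-1,\qquad E_{14}=E_{23}=1,\\
E_{1\langle m\rangle}=E_{2\langle m\rangle}=-m-e,\qquad E_{3\langle m\rangle}=E_{4\langle m\rangle}=m-e,\\
E_{\langle m\rangle\langle n\rangle}=-e\quad(m\ne n).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Put $d=E_j-E_k$. The rows $j$ and $k$ are orthogonal precisely when the five values $d(a)$, $a\ne j,k$, are $0,1,-1,d(j),d(k)$. Summing them gives $E_{jk}+r_j=E_{kj}+r_k$, where $r_j=E_{jj}+\sum_aE_{ja}$. Adding $r_j$ to row $j$ thus makes $E$ symmetric. Adding a suitable constant to both row $j$ and column $j$ then clears the diagonal. The orthogonality condition becomes the equality of multisets
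\begin{equation}\label{eq:star}
\{E_{ja}-E_{ka}:a\ne j,k\}=\{0,1,-1,E_{jk},-E_{jk}\}.
\end{equation}
If all the off-diagonal entries were $\pm1$, two rows would agree in exactly one of the five other columns. As a real symmetric matrix, $E$ would then satisfy $E^2=9I-3J$, which has a negative eigenvalue. So a zero exists.

Let $E_{12}=0$. By \eqref{eq:star}, $E_1-E_2$ equals 1 in a column 3, equals $-1$ in a column 4, and vanishes elsewhere. For $j\ne1,2$, subtract the relations that express the orthogonality of row $j$ to the rows 1 and 2. Modulo 2 in $\mathbb{Z}[\w]$ this gives
\[
\w^{E_{23}-E_{j3}}(\w-1)+\w^{E_{24}-E_{j4}}(\w^2-1)\equiv0 .
\]
Hence $E_{j3}-E_{j4}=E_{23}-E_{24}-2$ for all such $j$. Taking $j=3$ and $j=4$ shows that this constant is zero and that $E_{34}=0$. It follows that $E_{14}=E_{23}=\beta$ and $E_{13}=E_{24}=\beta+1$ for some $\beta$. On the last three columns, the rows 1 and 2 equal a common vector $x$, and the rows 3 and 4 a common vector $y$.

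Now apply \eqref{eq:star} to the rows $1,3$ and to the rows $1,4$. Counting zeros shows that $\beta$ and $\beta+1$ are both zero or both nonzero. So $\beta=1$, and $x-y$ takes each value once. Label the last three indices so that $x_m-y_m=m$, and write $E_{mn}$ for the entries between them. For the rows $1,\langle m\rangle$ and $3,\langle m\rangle$, \eqref{eq:star} reduces to
\[
\{x_n-E_{mn}:n\ne m\}=\{x_m,-y_m\},\qquad\{y_n-E_{mn}:n\ne m\}=\{y_m,-x_m\}.
\]
Choose $n=m+e_m$, with $e_m=\pm1$, such that $x_n-E_{mn}=x_m$. Then $y_n-E_{mn}=x_m-n$ differs from $y_m$, so it equals $-x_m$. Therefore $x_m=-m-e_m$ and $y_m=m-e_m$. Substitution in the first equality of multisets gives $E_{mn}=-e_n$ for both $n\ne m$. Since $E$ is symmetric, $e_m$ does not depend on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{pro:types}, \ref{pro:fourier} and \ref{pro:blocks}, it may be assumed that $H=N\circ\w^E$. Consider two rows from different blocks. Their quotient lies outside $\mu_6$ exactly in the columns of those of the two blocks that are double. These terms cannot belong to the triple, and they can be paired only with each other. They therefore have sum zero by themselves.

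\emph{There are at most two double blocks.} Suppose that $A,B,C$ are double and that the index 7 is single. Normalize $E$ to vanish in row 7 and column 7. For $j\in A$, orthogonality to row 7 shows that $E_j$ is constant on $A$ and takes the values $0,0,1,-1$ on $B\cup C$. The same holds with the blocks permuted.

For $j\in A$ and $k\in B$ the triple occupies $C\cup\{7\}$, so $E_j$ and $E_k$ have the same sum $s_C$ over $C$. Define $s_A$ and $s_B$ likewise. Any two of these three sums add up to zero, so all vanish. Each $E_j$, $j\in A$, is thus zero on exactly one of $B$ and $C$, and is nonconstant on the other.

In the scalar product of $j\in A$ and $k\in B$, the contributions of $A$ and $B$ cancel each other. The first vanishes exactly when $E_k$ is zero on $A$, and the second exactly when $E_j$ is zero on $B$. These two conditions are therefore equivalent. With one row chosen from each block, this defines a perfect matching of three blocks, which is impossible.

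\emph{The matrix $(J-2I)\circ\w^E$ is Hadamard.} The parameter of a double block can be multiplied by $\w$, by changing $E$, and by $-1$, by interchanging two columns. If there are two double blocks, with parameters $v,v'$ and $vv'\in\mu_6$, arrange in this way that $vv'=1$.

The scalar product of two rows in the same block does not depend on the parameters. For rows in different blocks, the terms that do depend on them give a relation $vX=0$ or $vX+\bar v'X'=0$. Here $X$ and $X'$ are differences of two cube roots of unity. In the second relation either $X=X'=0$, or $vv'=-X'/X\in\mu_6$ and hence $X+X'=0$. In every case the relation survives when the parameters are replaced by 1.

\emph{Conclusion.} Normalize $E$ as in Proposition \ref{pro:ternary}. Suppose that there is a double block $\{1,2\}$, with parameter $v$. For any single index $s$, orthogonality of row $s$ to the rows 1 and 2 gives
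\[
-E_{12}=E_{s1}-E_{s2}=E_{12}.
\]
A single index exists, so $E_{12}=0$, and \eqref{eq:E} applies. Since $E_{s1}\ne E_{s2}$ for $s=3,4$, neither of these indices is single. They form the second double block, with parameter $v'$. Orthogonality of the rows 1 and 3 reads $(v-\bar v')(\w^2-\w)=0$, so $v'=\bar v$. If there is no double block, the same description holds with $v=1$.

For $e=1$, multiplying the last three rows and columns by $\w$ gives \eqref{eq:P}. The case $e=-1$ is turned into the case $e=1$ by complex conjugation, followed by the relabelling $3\leftrightarrow4$, $m\mapsto-m$.
\end{proof}

\section{Butson matrices and spectral sets}

\begin{cor}\label{cor:count}
Every Butson matrix of order 7 is regular. A $BH(7,q)$ exists if and only if $6\mid q$ or $7\mid q$. The equivalence classes are that of $F_7$ when $7\mid q$, together with $2\lfloor q/12\rfloor+2$ classes of Petrescu type when $6\mid q$.
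\end{cor}

\begin{proof}
Regularity is immediate from Theorem \ref{thm:main}. The set of the numbers $H_{ja}H_{kb}/(H_{jb}H_{ka})$ is invariant under equivalence. It generates $\mu_7$ for $F_7$, and the group generated by $\mu_6$ and $v$ for $P(v)$. Thus $P(v)$ is equivalent to a $BH(7,q)$ exactly when $6\mid q$ and $v\in\mu_q$.

The following operations on \eqref{eq:P} change the parameter.
\begin{itemize}
\item Interchanging the columns $1,2$ and the rows $3,4$ replaces $v$ by $-v$.
\item Interchanging the indices $1\leftrightarrow3$, $2\leftrightarrow4$ and $6\leftrightarrow7$ replaces $v$ by $\bar v$.
\item Multiplying the rows and columns $1,2$ by $\w^2$, and $3,4$ by $\w$, replaces $v$ by $\w v$, up to a cyclic shift of the last three indices.
\end{itemize}
The class of $P(v)$ therefore depends only on $\{v^6,\bar v^6\}$. For $v\in\mu_q$ there are $\lfloor q/12\rfloor+1$ such sets.

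Conversely, consider an equivalence between two of the matrices $P(v)$ and $\overline{P(v)}$, with $v=1$ chosen whenever $v^6=1$. Over $\Lambda$, their entrywise cubes have all scalar products of distinct rows equal to 3, and all column sums equal to 5. The equivalence can therefore be realized by permutations and by factors in $\mu_3$, and it maps diagonal blocks to diagonal blocks. So it preserves $\{v^6,\bar v^6\}$. It also preserves the multiset of the numbers $H_{jj}H_{kk}/(H_{jk}H_{kj})$ for single indices $j<k$. In this multiset $\w^2$ occurs three times more than $\w$ for $P(v)$, and three times less for $\overline{P(v)}$. The two families are thus disjoint, and the count follows.
\end{proof}

A subset $S$ of a finite abelian group $A$ is spectral if there are $|S|$ characters whose restrictions to $S$ are orthogonal. These restrictions form a Butson matrix.

\begin{cor}
If $6\nmid|A|$, every spectral subset of $A$ with seven elements tiles $A$ by translations.
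\end{cor}

\begin{proof}
The Butson matrix is equivalent to $F_7$. The quotient $\chi$ of two of the characters therefore maps $S$ bijectively onto a coset of $\mu_7$. If $U$ is a transversal of $\mu_7$ in $\chi(A)$, the translates of $S$ by $\chi^{-1}(U)$ partition $A$.
\end{proof}

The hypothesis cannot be dropped. As in Tao's construction \cite{Tao}, the exponents of $P(1)$ give a spectral set with seven elements in $\mathbb{Z}_6^7$, and 7 does not divide the order of this group.

\section{Conclusion and outlook}

The regular matrices and the Butson matrices of order 7 are now completely described. Apart from $F_7$, they lie on two complex conjugate curves. The free parameter occupies two Hadamard submatrices of order 2, and neither of these can carry it without the other.

Theorem \ref{thm:main} says nothing about matrices that are not weakly regular. Several such matrices are known in order 7 \cite{TZ}, and the full classification in this order remains open.

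The regularity conjecture for Butson matrices also remains open in general. The argument of Proposition \ref{pro:types} applies in any order as far as removing a prime from the entries and examining the resulting Gram matrix. Its strength in order 7 comes from the inequality $7<5\sqrt2$, which makes linkage transitive. From order 8 on this inequality fails, and a further idea will be needed.

\end{document}
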